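\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newcommand{\G}{\Gamma}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}
\title[Oriented $m$-semiregular representations]{A short proof of the classification of finite groups with oriented $m$-semiregular representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An \emph{oriented $m$-semiregular representation} of a finite group $G$ is a regular digraph without digons whose automorphism group is isomorphic to $G$ and acts semiregularly with $m$ orbits. Du, Feng and Bang determined the groups that have one. The case $m=1$ is a theorem of Morris and Spiga, and the known proof for $m\ge2$ rests on that theorem and on computer calculations. We give a short proof for $m\ge 2$ that needs neither. Four explicit constructions cover all groups, and the exceptions are verified by hand. They include $(m,G)=(3,\mz_2)$, which is missing from the 2022 preprint of the classification.

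\medskip
\noindent{\bf Keywords:} Semiregular group, $m$-Cayley digraph, oriented graph, ORR, O$m$SR.

\noindent{\bf 2010 Mathematics Subject Classification:} 05C25, 20B25.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, groups and digraphs are finite, and digraphs have no loops. We write $u\to v$ when $(u,v)$ is an arc. A digraph is \emph{oriented} if $u\to v$ and $v\to u$ never both hold. It is \emph{regular}, of valency $k$, if all in-valencies and all out-valencies equal $k$. A permutation group is \emph{semiregular} if its point stabilizers are trivial. An \emph{$m$-Cayley digraph} of a group $G$ is a digraph on which $G$ acts semiregularly, by automorphisms, with $m$ vertex orbits. If such a digraph is regular and oriented and has no further automorphisms, it is an \emph{oriented $m$-semiregular representation} (O$m$SR) of $G$. An O$1$SR is also called an \emph{oriented regular representation} (ORR).

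Babai~\cite{Babai80} determined the groups that act regularly as the full automorphism group of a digraph, and asked for the oriented analogue. Morris and Spiga~\cite{MS1,Spiga,MS2} answered his question, using the classification of finite simple groups. Representations with $m$ orbits were classified by Du, Feng and Spiga~\cite{DFS} for graphs and digraphs, and by Du, Feng and Bang~\cite{DFB} for oriented graphs. The subject of this paper is the last of these classifications.

\begin{theorem}\label{main}
A finite group $G$ has no O$m$SR, where $m\geq 1$, if and only if one of the following holds:
\begin{enumerate}
\item $m=1$, and $G$ is generalized dihedral of order greater than $2$ or appears in {\sc Table}~$\ref{tab}$;
\item $m=2$ and $G\cong\mz_2^n$ with $0\le n\le 4$;
\item $3\le m\le 6$ and $G\cong\mz_1$;
\item $m=3$ and $G\cong\mz_2$.
\end{enumerate}
\end{theorem}

Item (4) is absent from Theorem~1.1 of the 2022 preprint~\cite{DFB}, and that statement is false for this one pair. The digraph proposed for it in \cite[Lemma~3.4]{DFB} has $T_{0,2}=T_{2,0}=\{1\}$, so it is not oriented, and Lemma~\ref{small} below shows that no other digraph works. The correction is not new: it is recorded in \cite[Section~2]{Du}, where it is attributed to the 2024 journal version of~\cite{DFB}.

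The proof in~\cite{DFB} builds O$m$SRs from ORRs. It therefore needs the classification of ORRs for every $m$, and it treats separately the generalized dihedral groups and the eleven other groups with no ORR. Many small cases are settled with {\sc Magma}. Du, Kwon and Yang~\cite{DKY} gave direct constructions of valency two for groups with at most two generators. Du~\cite{Du} recently classified the groups having an O$m$SR with no arc inside an orbit, which implies the existence of O$m$SRs for almost all groups. Both papers take the elementary abelian $2$-groups that they need from~\cite{DFB}, and both use {\sc Magma}.

The case $m=1$ of Theorem~\ref{main} is exactly the theorem of Morris and Spiga, and we quote it, as \cite{DFB} does. For $m\ge2$ our proof uses no ORRs and no computer. The only result it quotes is that every graph on five vertices has a non-trivial automorphism, and this serves only to confirm one exception.

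Several ingredients come from earlier work. Making a minimal generating set rigid by placing a path on it is an idea of Babai~\cite{Babai74,Babai80}; see also Barmak~\cite{Barmak}. Recognizing an orbit from its out-neighborhoods, and comparing vertex stabilizers as in Lemma~\ref{stab}, are both used in~\cite{DFB}. A cycle of orbits with one exceptional link occurs in~\cite{DKY}. Partial products of generators, told apart by their distances from the identity, occur in \cite[Section~4]{Du}. Adding an asymmetric set of edges to a cube goes back to Imrich~\cite{Imrich}. Our contribution is a choice of digraphs for which these arguments work uniformly, together with proofs of non-existence by hand.

Section~2 contains notation and two elementary lemmas. In Section~3 we construct O$m$SRs for non-cyclic groups other than elementary abelian $2$-groups (Lemma~\ref{generic}), for cyclic groups (Lemma~\ref{cyclic}), and for elementary abelian $2$-groups (Lemmas~\ref{ea3} and~\ref{ea2}). Lemmas~\ref{small} and~\ref{none} then confirm the exceptions.

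\section{ORRs, $m$-Cayley digraphs and generating sets}

We write $\mz_n$ for the cyclic group of order $n$, and $Q_8$ and $D_4$ for the quaternion and dihedral groups of order $8$. A group is \emph{generalized dihedral} if it has the form $H\rtimes\mz_2$, with $H$ abelian and $\mz_2$ acting by inversion. The next result is used only for $m=1$.

\begin{prop}[{\cite[Theorem~1.2]{MS2}; see also \cite[Section~1]{MS1}}]\label{ORR}
The finite groups with no ORR are precisely the generalized dihedral groups of order greater than $2$ and the eleven groups in {\sc Table}~$\ref{tab}$.
\end{prop}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|}\hline
$Q_8$,\quad $\mz_3^2$,\quad $\mz_3\times\mz_2^3$,\quad $\mz_4\times\mz_2^n$ $(1\le n\le4)$,\quad the central product $D_4\circ D_4$\\\hline
$\langle x,y\mid x^4=y^4=(xy)^2=(xy^{-1})^2=1\rangle$\\\hline
$\langle x,y,z\mid x^4=y^4=z^4=(yx)^2=(yx^{-1})^2=(yz)^2=(yz^{-1})^2=1,\ x^2=y^2=z^2,\ x^z=x^{-1}\rangle$\\\hline
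$\langle x,y,z\mid x^4=y^4=z^4=(xy)^2=(xy^{-1})^2=(xz)^2=(xz^{-1})^2=(yz)^2=(yz^{-1})^2=x^2y^2z^2=1\rangle$\\\hline
\end{tabular}
\medskip
\caption{The eleven groups of Proposition~\ref{ORR}}\label{tab}
\end{table}

Given subsets $T_{i,j}\subseteq G$ $(i,j\in\mz_m)$ with $1\notin T_{i,i}$, the digraph $\Cay(G,T_{i,j}:i,j\in\mz_m)$ has vertex set $G\times\mz_m$ and arcs
\[
(g,i)\to(tg,j)\qquad(g\in G,\ t\in T_{i,j}).
\]
We call $t$ the \emph{label} of this arc. In our constructions, the sets $T_{i,j}$ that are not mentioned are empty. The group $G$ acts by right multiplication, and its orbits are the \emph{parts} $G_i=G\times\{i\}$. Every $m$-Cayley digraph of $G$ has this form. The digraph is oriented exactly when $T_{i,j}\cap T_{j,i}^{-1}=\emptyset$ for all $i,j$.

For a vertex or a set of vertices $X$ of a digraph $\G$, let $\G^+(X)$ be its set of out-neighbors. We always write $\A=\Aut(\G)$, and $\A_v$ for the stabilizer of a vertex $v$.

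\begin{lem}\label{stab}
Let $\G$ be an $m$-Cayley digraph of $G$, and suppose that $\A$ preserves each part. If $\A_u$ fixes $v$, then $\A_u=\A_v$. If some $\A_u$ is trivial, then $\A=G$.
\end{lem}

\begin{proof}
The parts are the orbits of $\A$, so every vertex stabilizer has order $|\A|/|G|$.
\end{proof}

The following is a variant of \cite[Lemma~2.6]{MS1}.

\begin{lem}\label{gens}
If $G$ is not an elementary abelian $2$-group, then some generating set of $G$ of minimum size contains at most one involution.
\end{lem}

\begin{proof}
Among the generating sets of minimum size, choose $Y$ with the fewest involutions. Let $x\in Y$ be an involution and put $K=\langle Y\setminus\{x\}\rangle$. For $h\in K$, we may replace $x$ by $hx$, so $hx$ is an involution. Thus $x$ inverts every element of $K$, and $K$ is abelian.

Suppose that $Y$ contains a second involution $x'$. By the same argument, $x'$ inverts each $y\in Y\setminus\{x,x'\}$. It also commutes with $y$, since both lie in $K$. Hence $K$ has exponent $2$ and $x$ centralizes it. So $G$ is an elementary abelian $2$-group, a contradiction.
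\end{proof}

\section{Proof of Theorem~\ref{main}}

The first construction handles almost all groups, for all $m\ge2$ at once.

\begin{lem}\label{generic}
If $G$ is neither cyclic nor an elementary abelian $2$-group, then $G$ has an O$m$SR for every $m\ge2$.
\end{lem}

\begin{proof}
By Lemma~\ref{gens}, there is a generating set $Y=\{y_1,\dots,y_d\}$ of minimum size $d\ge2$ in which $y_1,\dots,y_{d-1}$ have order at least $3$. No generator is redundant, so
\begin{equation}\label{irr}
\text{no generator occurs exactly once in a word over $Y\cup Y^{-1}$ that equals $1$.}
\end{equation}
Put $x_0=1$ and $x_j=y_j\cdots y_2y_1$, and let
\[
R=\{y_1,\dots,y_{d-1}\},\qquad X=\{x_0,x_1,\dots,x_{d-1}\}.
\]
Define $\G=\Cay(G,T_{i,j}:i,j\in\mz_m)$ by
\[
T_{i,i}=R\quad(i\in\mz_m),\qquad T_{i,i+1}=X\quad(0\le i\le m-2),\qquad T_{m-1,0}=Y.
\]
By \eqref{irr} we have $|X|=d$. Also by \eqref{irr}, an element of $R\cap R^{-1}$ or of $X\cap Y^{-1}$ would be an involution in $R$, so both sets are empty. Hence $\G$ is oriented and regular of valency $2d-1$.

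\medskip
\noindent{\bf Claim:} $\A$ preserves each part.
\medskip

By \eqref{irr}, the equation $yy'=y''$ has no solution in $Y$. So if $v\in G_{m-1}$, no arc inside $\G^+(v)$ has its label in $Y$. It follows that $\G^+(v)$ contains no arc when $m\ge3$. When $m=2$ it contains only arcs from $G_0$ to $G_1$, and hence no directed path of length two.

Now let $v=(g,i)$ with $0\le i\le m-2$. Then $\G^+(v)$ contains the arc $(g,i+1)\to(y_1g,i+1)$. When $m=2$ it contains the directed path $(g,1)\to(y_1g,0)\to(y_1g,1)$. Therefore $\A$ preserves $G_{m-1}$. The claim follows because $G_{i+1}=\G^+(G_i)\setminus G_i$ for all $i\in\mz_m$.

\medskip
By \eqref{irr} and $R\cap R^{-1}=\emptyset$, we have $x_kx_j^{-1}\in R$ only for $k=j+1$. So for $0\le i\le m-2$, the out-neighbors of $(g,i)$ in $G_{i+1}$ induce the directed path
\[
(x_0g,i+1)\to(x_1g,i+1)\to\dots\to(x_{d-1}g,i+1).
\]
The stabilizer of $(g,i)$ fixes this path pointwise, and Lemma~\ref{stab} gives $\A_{(g,i)}=\A_{(xg,i+1)}$ for all $x\in X$. Taking $x=1$, we see that $\A_{(g,i)}$ does not depend on $i$; call it $\A_g$. Then $\A_g=\A_{xg}$ for all $g\in G$ and $x\in X$. As $R\subseteq\langle X\rangle$, it follows that $\A_g=\A_{rg}$ for all $r\in R$.

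Thus $\A_g$ fixes $(g,m-1)$ and its out-neighbors $(rg,0)$, $r\in R$. It must also fix $(y_dg,0)$, the only other out-neighbor in $G_0$. So $\A_g=\A_{yg}$ for all $g\in G$ and $y\in Y$. Since $Y$ generates $G$, all vertex stabilizers are equal. They are therefore trivial, and $\A=G$.
\end{proof}

Next we treat all cyclic groups, including $\mz_1$ and $\mz_2$, by orienting the square of a cycle.

\begin{lem}\label{cyclic}
Let $m\ge2$. If $mn\ge7$ or $(m,n)=(2,3)$, then $\mz_n$ has an O$m$SR.
\end{lem}

\begin{proof}
Put $N=mn$. Start with the digraph on $\mz_N$ with arcs $i\to i+1$ and $i+2\to i$ for all $i$. For each multiple $j$ of $m$, reverse the directed triangle $j\to j+1\to j+2\to j$. These triangles share no arc, so the resulting digraph $\G$ is oriented and regular of valency $2$. The rotations by multiples of $m$ form a semiregular group of automorphisms, isomorphic to $\mz_n$, with $m$ orbits.

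In the underlying graph, $\A$ preserves the $N$-cycle formed by the edges $\{i,i+1\}$. Indeed, for $N\ge7$ these edges lie in two triangles each, while the edges $\{i,i+2\}$ lie in one. For $(m,n)=(2,3)$ they are the edges joining an even vertex to an odd one, and $\A$ preserves parity because the two out-neighbors of $i$ are adjacent exactly when $i$ is odd.

Every reflection of this cycle interchanges two vertices that differ by $1$ or $2$. Such vertices are adjacent, so no reflection is an automorphism of an oriented digraph on this graph. Hence $\A$ consists of rotations. These preserve the set $\{j\mid j\to j+2\}=m\mz_N$, so $\A\cong\mz_n$.
\end{proof}

We turn to elementary abelian $2$-groups, which we write additively.

\begin{lem}\label{ea3}
For $n\ge2$ and $m\ge3$, the group $G=\mz_2^n$ has an O$m$SR.
\end{lem}

\begin{proof}
Let $E=\{e_1,\dots,e_n\}$ be a basis of $G$, and let $P=\{e_1+\dots+e_j\mid 1\le j\le n\}$, which is a different basis. Define $\G=\Cay(G,T_{i,j}:i,j\in\mz_m)$ by
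\[
T_{0,1}=T_{1,2}=T_{2,3}=\{0\},\quad T_{0,2}=T_{1,3}=E,\quad T_{2,1}=P,\quad T_{i,i+1}=E\cup\{0\}\ \ (3\le i\le m-1).
\]
Subscripts are read modulo $m$, so $G_3=G_0$ when $m=3$. Since $0\notin E\cup P$, the digraph $\G$ is oriented. It is regular of valency $n+1$.

\medskip
\noindent{\bf Claim:} $\A$ preserves each part.
\medskip

Call an arc $u\to v$ \emph{thin} if there are no vertices $u'\ne u$ and $v'\ne v$ with $u\to v'$, $u'\to v$ and $u'\to v'$. If $s,s'\in T_{i,j}$ are distinct, then the arc $(g,i)\to(g+s,j)$ is not thin: take $u'=(g+s+s',i)$ and $v'=(g+s',j)$. On the other hand, for the arc $(g,i)\to(g,i+1)$ with $i=0,1,2$, the pair $(u',v')$ would lie in $G_2\times G_2$, $G_0\times G_3$ or $G_1\times G_1$ respectively, and none of these sets contains an arc. So the thin arcs are exactly
\begin{equation}\label{thin}
(g,0)\to(g,1)\to(g,2)\to(g,3)\qquad(g\in G).
\end{equation}

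If $m\ge4$, these form disjoint directed paths, so $\A$ preserves each of $G_0,\dots,G_3$. It then preserves $G_{i+1}=\G^+(G_i)$ for $3\le i\le m-1$.

If $m=3$, the thin arcs form disjoint directed triangles, indexed by $G$. The out-neighbors of $(g,0)$ and its in-neighbors meet the same triangles, namely those indexed by $g+(E\cup\{0\})$. For $(g,1)$ and $(g,2)$, the two index sets are $g+(E\cup\{0\})$ and $g+(P\cup\{0\})$ in some order, and these differ. So $\A$ preserves $G_0$, and by \eqref{thin} also $G_1$ and $G_2$. This proves the claim.

\medskip
Let $\sigma\in\A$ fix $(0,0)$. By \eqref{thin}, $\sigma$ acts on $G_0,\dots,G_3$ through a single permutation $\tau$ of $G$. Since $T_{0,2}=E$ and $T_{2,1}=P$, we have $\tau(g+E)=\tau(g)+E$ and $\tau(g+P)=\tau(g)+P$ for all $g$. The first equation says that $\tau$ is an automorphism of the $n$-cube defined by $E$. In this cube, the elements of $g+P$ have the distinct distances $1,\dots,n$ from $g$. So if $\tau$ fixes $g$, it fixes $g+P$ pointwise. As $\tau(0)=0$ and $P$ generates $G$, we get $\tau=1$.

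Finally, since $n\geq 2$, no non-zero translation preserves $E\cup\{0\}$. So for $3\le i\le m-1$, distinct vertices of $G_{i+1}$ have distinct sets of in-neighbors in $G_i$. By induction $\sigma$ fixes every part pointwise, and $\A=G$ by Lemma~\ref{stab}.
\end{proof}

\begin{lem}\label{ea2}
For $n\ge5$, the group $\mz_2^n$ has an O$2$SR.
\end{lem}

\begin{proof}
Put $N=n+1\ge6$. The subsets of $\{1,\dots,N\}$ form a vector space under symmetric difference, and those of even size form a subgroup $G\cong\mz_2^n$. Let $T$ consist of the $N$ sets
\[
C_i=\{i,i+1,i+2\}\ \ (1\le i\le N-2),\qquad B=\{1,2,3,4,5\},\qquad B'=\{1,2,4,5,6\}.
\]
Let $\G$ have all the subsets as vertices, with arcs $u\to u+\{i\}$ for $|u|$ even and $1\le i\le N$, and $v\to v+t$ for $|v|$ odd and $t\in T$. This is a regular $2$-Cayley digraph of $G$. It is oriented because $T$ contains no singleton.

The arcs leaving even vertices form the $N$-cube, which is connected. The arcs leaving odd vertices form a disconnected spanning graph, since $C_3+C_4+B+B'=\emptyset$ and so $T$ does not span the space. The underlying graph of $\G$ is connected and bipartite, so an automorphism either preserves or interchanges the two parts. An interchange would map the first of these graphs onto the second. Hence $\A$ preserves both parts, and therefore the cube.

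An automorphism $\sigma$ fixing $\emptyset$ is thus induced by a permutation of $\{1,\dots,N\}$. It preserves $T$, the set of in-neighbors of $\emptyset$, so it permutes the triples $C_i$ and preserves $B\cap B'$. Only the points $1$ and $N$ lie in exactly one triple, and of these only $1$ lies in $B\cap B'$. So $\sigma$ fixes $1$, and hence $C_1$. Two triples share two points only if they are consecutive, so $\sigma$ fixes every $C_i$. Distinct points lie in distinct sets of triples, so $\sigma=1$. By Lemma~\ref{stab}, $\A=G$.
\end{proof}

The constructions are now complete, and it remains to show that the exceptions are genuine. In both of the following lemmas we compare a number of digraphs with the order of a group that permutes them.

\begin{lem}\label{small}
If $m\ge2$, $|G|\le2$ and $m|G|\le6$, then $G$ has no O$m$SR.
\end{lem}

\begin{proof}
Suppose that $\G$ is an O$m$SR of $G$. It has at most six vertices, so its valency is at most $2$. Valency $0$ gives $|\A|=(m|G|)!>|G|$. Valency $1$ gives a union of directed cycles, and $|\A|\ge3$. So the valency is $2$, and $\G$ is a regular orientation of $K_5$ or of the octahedron $O$.

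A regular orientation of $K_5$ is determined by the six edges outside a fixed spanning tree. So there are at most $64<5!$ of them, and each has a non-trivial automorphism. This is a contradiction, because here $G=\mz_1$.

In $O$, fix two antipodal vertices $v,v'$. There are six ways to choose the out-neighbors of $v$, and six for $v'$. These choices prescribe the out-valencies in the remaining $4$-cycle. That cycle can then be oriented in two ways if the two choices are complementary, and in at most one way otherwise. So $O$ has at most $6(2+5)=42<48=|\Aut(O)|$ regular orientations, and $\A\ne1$.

Thus $G=\mz_2$. Its involution fixes no vertex and cannot interchange adjacent vertices, so it is the antipodal map, which is central in $\Aut(O)$. Hence $\Aut(O)$ permutes the regular orientations invariant under this map. In such an orientation the choice at $v$ determines the choice at $v'$, so there are at most $12$ of them. This gives $|\A|\ge48/12=4$, a contradiction.
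\end{proof}

\begin{lem}\label{none}
For $2\le n\le4$, the group $G=\mz_2^n$ has no O$2$SR.
\end{lem}

\begin{proof}
Suppose that $\Cay(G,T_{i,j}:i,j\in\mz_2)$ is an O$2$SR. Then $T_{0,0}=T_{1,1}=\emptyset$, and $S=T_{0,1}$ and $T=T_{1,0}$ are disjoint sets of the same size $k$. Let $g\mapsto\lambda g+c$ be an element of the affine group $\AGL(n,2)$. If it preserves both $S$ and $T$, then
\[
(g,0)\mapsto(\lambda g,0),\qquad(g,1)\mapsto(\lambda g+c,1)
\]
is an automorphism fixing $(0,0)$. If it interchanges $S$ and $T$, then the same formulas with the two target parts exchanged define an automorphism interchanging $G_0$ and $G_1$. Consequently,
\begin{equation}\label{orbits}
\text{$(S,T)$ and $(T,S)$ have trivial stabilizers in $\AGL(n,2)$ and lie in different orbits.}
\end{equation}
The two orbits together contain $2|\AGL(n,2)|$ pairs, that is, $48$, $2688$ or $645120$ pairs for $n=2,3,4$. The total number of pairs of disjoint $k$-sets is $\binom{2^n}{k}\binom{2^n-k}{k}$. This is at most $12$ for $n=2$, at most $560$ for $n=3$, and at most $411840$ for $n=4$ and $k\notin\{4,5,6\}$. Hence $n=4$ and $k\in\{4,5,6\}$.

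Regard $S$, $T$ and $U=G\setminus(S\cup T)$ as three color classes. Put $W=S$ if $k\le5$ and $W=U$ if $k=6$, so that $|W|\in\{4,5\}$.

\medskip
\noindent{\bf Case 1:} $W$ lies in no affine hyperplane.

Then $W$ is an affine basis, so $\Sym(W)\le\AGL(4,2)$. The points outside $W$ are the sum of all five points of $W$, which $\Sym(W)$ fixes, and the ten sums of three points, which correspond to the complementary $2$-subsets of $W$. So $T$ defines a graph on $W$. Every graph on five vertices has a non-trivial automorphism~\cite{ER}, and this contradicts \eqref{orbits}.

\medskip
\noindent{\bf Case 2:} $W$ lies in an affine hyperplane $H$.

Let $H'=G\setminus H$ and $Z=T\cap H'$. As $H'$ carries at most two colors, $Z$ determines its coloring. Let $K$ be the group of color-preserving affine permutations of $H$. Each $\kappa\in K$ has eight affine extensions to $G$, and on $H'$ these induce all eight affine maps having the same linear part as $\kappa$. So $K$ acts on the translation classes of subsets of $H'$. By \eqref{orbits}, $Z$ has eight distinct translates in $H'$, and its class has trivial stabilizer in $K$.

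The $14$ planes of $H'$, and its subsets of size $0$, $2$, $6$ or $8$, are each preserved by a non-zero translation. So either $|Z|$ is odd, or $Z$ is one of the $56$ affine bases of $H'$. In either case the orbit of the class of $Z$ has at most $56/8=7$ members, and thus $|K|\le7$.

If $|W|=5$, or if $W$ is a plane, then the coloring of $H$ has at most $56\cdot3$ or $14\cdot6$ images, respectively, under the affine group of $H$. That group has order $1344$, so $|K|\ge8$, which is impossible. Hence $W$ is an affine basis of $H$, and $k\in\{4,6\}$. The set $H\setminus W$ consists of the four sums of three points of $W$, which $\Sym(W)$ permutes naturally. So $K\cong\Sym(j)\times\Sym(4-j)$, where $j=|T\cap H|$, and $j\in\{1,2,3\}$.

Suppose that $j$ is odd. Then $|K|=6$ and $|Z|=k-j\in\{1,3,5\}$. Singletons form a single translation class, so $|Z|\ne1$. The classes of $3$-sets, and likewise those of their complements, correspond to the seven $2$-dimensional subspaces of the direction space of $H$. An involution in $K$ fixes three of these subspaces. So at most four classes have trivial stabilizer, and they cannot contain an orbit of length $6$.

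Therefore $j=2$ and $|Z|=k-2$ is even, which forces $|Z|=4$, $k=6$ and $W=U$. Thus $U$ is one of the $1680$ affinely independent $4$-subsets of $G$, and $T$ consists of two of the four other points of its span $H$ together with an affine basis of $H'$. This description is invariant under $\AGL(4,2)$, and it holds for $(T,S)$ as well. But it fits only $1680\cdot6\cdot56=564480<645120$ pairs, contradicting \eqref{orbits}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
For $m=1$ the theorem is Proposition~\ref{ORR}, so let $m\ge2$. If $G$ is cyclic, Lemma~\ref{cyclic} gives an O$m$SR unless $|G|\le2$ and $m|G|\le6$, and then Lemma~\ref{small} shows that there is none. If $G\cong\mz_2^n$ with $n\ge2$, Lemmas~\ref{ea3} and~\ref{ea2} give an O$m$SR unless $m=2$ and $n\le4$, and then Lemma~\ref{none} shows that there is none. Every other group has an O$m$SR by Lemma~\ref{generic}. The pairs $(m,G)$ excluded here are exactly those in (2), (3) and (4).
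\end{proof}

\end{document}
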